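# Coloring arrangements: a golden-ratio exponent for lines and the sharp exponent for pseudolines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct simple arrangements of $n$ lines that need $\Omega(n^{(3-\sqrt5)/2}/\log^{12}n)$ colors if no cell is to be monochromatic. Here $(3-\sqrt5)/2=0.3819\ldots$. For pseudolines we show that $n^{1/2-o(1)}$ colors can be necessary, matching the exponent of the known upper bound. Both results use only triangular cells.

## 1. Introduction

An arrangement of lines or pseudolines is *simple* if any two members cross exactly once and no three have a common point. Let $\chi(\mathcal A)$ be the least number of colors in a coloring of the members of $\mathcal A$ with no monochromatic cell. Let $\alpha_\triangle(\mathcal A)$ be the largest size of a subfamily in which no three members bound a bounded triangular cell of $\mathcal A$. Then
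$$\chi(\mathcal A)\ge |\mathcal A|/\alpha_\triangle(\mathcal A),$$
and deleting members never increases $\alpha_\triangle$.

### Previous results

Bose, Cardinal, Collette, Hurtado, Korman, Langerman and Taslakian [5] showed that the maximum of $\chi$ over simple arrangements of $n$ lines lies between $\Omega(\log n/\log\log n)$ and $O(\sqrt n)$. Ackerman, Pach, Pinchasi, Radoičić and Tóth [1] improved the upper bound to $O(\sqrt{n/\log n})$. Their bound also holds for pseudolines; see [2].

Balogh and Solymosi [4] obtained the lower bound $n^{1/6-o(1)}$, which is the bound recorded in [2] for both lines and pseudolines. Roche-Newton [10] then constructed $n$ lines, no four concurrent, such that any $n^{4/5+o(1)}$ of them include three concurrent lines. Perturbing the triple points into triangles gives $\chi\ge n^{1/5-o(1)}$. This is the best previous lower bound I know in either setting.

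Two recent papers on Hadwiger–Debrunner numbers are related. Chen, Ge and Shu [6] prove $\mathrm{HD}_2(p,3)\ge p^{3/2-o(1)}$ using randomly sparsified families of lines. Their result concerns concurrent triples rather than cells; a lossless transfer to our problem would give the exponent $1/3$. Keller [8] applies containers to random thin strips. Three strips with a common point need not give a cell, because other lines may cut the corresponding triangle.

### New results

Put $\theta=(3-\sqrt5)/2>1/3$.

**Theorem 1.** For every large $n$ there is a simple arrangement $\mathcal A$ of $n$ lines with $\alpha_\triangle(\mathcal A)=O(n^{1-\theta}\log^{12}n)$. Consequently
$$\chi(\mathcal A)=\Omega\big(n^{\theta}/\log^{12}n\big).$$

**Theorem 2.** For every large $n$ there is a simple arrangement $\mathcal A$ of $n$ pseudolines with
$$\alpha_\triangle(\mathcal A)\le \sqrt n\,\exp\!\big(O(\sqrt{\log n\log\log n})\big).$$
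Together with [1], this shows that the maximum of $\chi$ over simple arrangements of $n$ pseudolines is $n^{1/2-o(1)}$.

For straight lines, the gap between the exponents $\theta$ and $1/2$ remains open.

### Method

Take random lines with $L$ slopes. We show that a large subfamily contains a triangular cell unless it crowds into groups of neighboring parallel lines. To exclude crowding, we tilt the lines of each group so that, far away, they form a smaller arrangement of the same kind.

This turns $L$ lines with $\alpha_\triangle\le K$ into about $KL^2$ lines with $\alpha_\triangle$ about $KL$. The exponent of $\alpha_\triangle$ evolves by $a\mapsto(1+a)/(2+a)$. It takes the values $1,\frac23,\frac58,\frac{13}{21},\dots$, which tend to $1-\theta$.

The use of containers follows [4]. Ambient families with few slopes appear in [10], and flattened copies of arrangements appear in [5]. The splitting of a counting function into an averaged part and an oscillating part is borrowed from work on Heilbronn's triangle problem; see [7].

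Logarithms are natural. The constants $c>0$ and those implied by $O(\cdot)$ are absolute.

We use the following case of the container lemma. Here $\Delta_\ell(G)$ is the largest number of edges containing a given set of $\ell$ vertices.

**Container lemma** ([3, Proposition 3.1]). There is $\delta>0$ with the following property. Let $G$ be a 3-uniform hypergraph with $v$ vertices and $e>0$ edges, and let $0<p<1$. Suppose that $\Delta_\ell(G)\le13p^{\ell-1}e/v$ for $\ell=1,2,3$. Then every independent set lies in a set $F\cup C(F)$, where $|F|\le3pv$, the set $C(F)$ depends only on $F$, and $|C(F)|\le(1-\delta)v$.

We also use the multivariate **Mecke formula** [9, Chapter 4]. If $P$ is a Poisson process with finite non-atomic intensity measure $\nu$, and $h\ge0$ is measurable, then
$$\mathbb E\sum_{S\subseteq P,\ |S|=m}h(S,P\setminus S)=\frac1{m!}\,\mathbb E\int h(\{s_1,\dots,s_m\},P)\,d\nu^m(s).$$

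## 2. Triangles among random lines

A triangle formed by three lines of a family is *clean* if the closed triangle meets neither the $y$-axis nor any other line of the family. A clean triangle is a cell, and it stays clean under small perturbations.

### 2.1 Setup

Let $\lambda$ be an integer exceeding a large absolute constant. Let $K,L$ be integers with $1\le K\le L\le e^{\lambda/10}$, and put
$$H=L/K,\qquad u=KL,\qquad w=\frac1{\lambda^2u}.$$
Fix the following data:

- a set $I$ of $L$ consecutive integers and a positive integer $Y\le e^\lambda$;
- a half-open interval $D\subseteq[0,Y)$ with integer endpoints and length at most $u$;
- an interval $W\subseteq\mathbb R$, possibly all of $\mathbb R$.

Identify $(i,b)$ with the line $y=ix+b$. Let $P$ be the Poisson process on $I\times[0,Y)$ with intensity $1$ on each $\{i\}\times[0,Y)$. Almost surely its intercepts are distinct and no three of its lines are concurrent.

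Partition $I\times D$ into *sites* $\{i\}\times[p,p+w)$, where $p\in w\mathbb Z$. The set $\Sigma$ of sites has size at most $Lu/w\le e^\lambda$. The *measure* of $V\subseteq\Sigma$ is $\mu(V)=w|V|$. The union of the lines in a site $\sigma$ is a strip $T_\sigma$.

The *gap* between slopes $i$ and $j$ is $g=|i-j|$. For $g\ne0$, a change of variables gives
$$\int_{|x|\le X}\phi(y-ix)\,\phi'(y-jx)\,dx\,dy=\frac1g\iint_{|b-b'|\le gX}\phi(b)\,\phi'(b')\,db\,db' \tag{1}$$
for integrable functions $\phi,\phi'$. In particular, two strips with gap $g\neq 0$ intersect in area $w^2/g$.

Call a set $E\subseteq I\times[0,Y)$ *tame* if it has at most $\lambda$ elements in each $\{i\}\times[k,k+1)$, $k\in\mathbb Z$. The probability that $P$ is not tame is at most $LY/\lambda!\le e^{-2\lambda}$. For tame $E$, define the *blocked region*
$$U=U(E)=\{(x,y):|x|\le2w\}\ \cup\bigcup_{(j,b)\in E}\{(x,y):|y-jx-b|\le3Kw\}.$$

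Define a 3-uniform hypergraph $\mathcal H(E)$ on $\Sigma$. Three sites form an edge if their pairwise gaps are at least $H$ and their strips have a common point in $(W\times\mathbb R)\setminus U$. Write $e(V)$ for the number of edges inside $V$.

**Lemma 3.** Let $E$ be tame.

(a) Any two sites lie in at most $4u$ edges.

(b) Choose one line from each site of an edge. The convex hull of their three crossings meets neither the $y$-axis nor a line of $E$, and it lies within distance $2w$ of $W\times\mathbb R$.

(c) Apart from sites of total measure at most $u$, every site $\sigma$ has the following property: the part of $T_\sigma\cap U$ over any $x$-interval of length $t\ge1$ has area $O(wt/\lambda)$. We call these sites *clear*.

*Proof.* (a) On the intersection of two strips with gap at least $H$, the coordinate $x$ varies by at most $2w/H$. Hence, for each $j\in I$, the function $y-jx$ varies by at most $w+2wL/H\le3Kw$. The intersection therefore meets at most $4K$ strips of each slope.

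(b) Let $(x_0,y_0)$ be a common point as in the definition of an edge. At $x_0$, all three lines have height within $w$ of $y_0$. So each crossing $(x,y)$ satisfies $|x-x_0|\le2w/H\le 2w$. For $j\in I$ it also satisfies
$$|(y-jx)-(y_0-jx_0)|\le w+2wL/H\le3Kw.$$
Since $(x_0,y_0)\notin U$, the three crossings lie strictly on one side of the $y$-axis and strictly on one side of each line of $E$.

(c) Discard the site $\{i\}\times[p,p+w)$ if some $(i,b)\in E$ has $|b-p|\le4Kw$. At most $\lambda L(u+2)$ lines of $E$ are relevant, and each discards at most $9K$ sites. The discarded measure is at most $27\lambda u^2w\le u$.

Let $\sigma$ be a remaining site, and fix an $x$-interval of length $1$. Lines of $E$ with the same slope as $\sigma$ block no point of $T_\sigma$. A line with gap $g\ge1$ blocks area at most $6Kw^2/g$. It matters only if its intercept lies in a certain interval of length $g+8Kw\le2g$, so at most $3g\lambda$ lines of its slope matter. Including the band around the $y$-axis, the blocked area is at most $18\lambda KLw^2+4w^2=O(w/\lambda)$. An interval of length $t\geq 1$ is covered by at most $2t$ unit intervals. ∎

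### 2.2 Counting edges

For $V\subseteq\Sigma$ and $z\in\mathbb R^2$, let $R_V(z)$ be the number of sites of $V$ whose strips contain $z$. Let $N_V(z)$ be the number of ordered pairs of these sites with gap less than $H$, including pairs of equal sites.

**Lemma 4.** Let $V_1,V_2\subseteq V$, and let $\Omega\subseteq W\times\mathbb R$ have area at most $a$. Suppose that
$$\Phi:=\int_{\Omega\setminus U}R_{V_1}R_{V_2}\ \ge\ 12\int_\Omega N_V.$$
Let $\Delta$ be either $H$ or a positive lower bound for all gaps between $V_1$ and $V_2$. Then
$$e(V)\ge c\,\Delta\, w^{-2}\,\Phi^{3/2}a^{-1/2}.$$

*Proof.* Write $R_t=R_{V_t}$, and let $\Omega'=\{z\in\Omega\setminus U:R_1R_2\ge6N_V\}$. Then $\int_{\Omega'}R_1R_2\ge\Phi/2$.

Take $z\in\Omega'$, say with $R_1(z)\ge R_2(z)$. There are $R_1^2R_2$ triples in $V_1\times V_1\times V_2$ whose strips contain $z$. At most $3N_VR_1\le R_1^2R_2/2$ of them contain a pair with gap less than $H$. The others are orderings of edges, and there are at least $(R_1R_2)^{3/2}/2$ of them.

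Each edge is counted at most six times at any point, and only on a set of area at most $w^2/\Delta$. By Hölder's inequality,
$$\frac{6w^2}{\Delta}\,e(V)\ge\frac12\int_{\Omega'}(R_1R_2)^{3/2}\ge\frac12(\Phi/2)^{3/2}a^{-1/2}.\qquad∎$$

### 2.3 From edge counts to cells

Fix a family of subsets $B\subseteq\Sigma$, called *boxes*, with weights $\omega(B)>0$. Call $V\subseteq\Sigma$ *spread* if $|V\cap B|\le\omega(B)|V|$ for every box $B$. For a set $S$ of lines, $S\cap B$ denotes the set of its lines that lie in sites of $B$.

**Proposition 5.** Suppose that for every tame $E$,
$$e(V)\ge\frac{|V|^3}{\lambda^6u^2}\quad\text{for all spread $V$ with }\mu(V)\ge\lambda^4u. \tag{2}$$
Then, with probability at least $1-e^{-\lambda}$, the process $P$ is tame and has the following property. Every $S\subseteq P\cap(I\times D)$ satisfying
$$|S|\ge\lambda^7u,\qquad |S\cap B|\le\lambda^{-3}\omega(B)|S|\quad\text{for every box }B \tag{3}$$
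contains three lines that form a clean triangle of $P$ within distance $2w$ of $W\times\mathbb R$.

*Proof.* Put $f=\lambda^3u$. Then (2) says that $e(V)\ge|V|^3/f^2$ for every spread $V$ with $|V|\ge f^2$.

**One container step.** Fix a tame $E$ and a set $C\subseteq\Sigma$ with $|C|\ge2f^2$. Put
$$e_0=\frac{|C|^3}{8f^2},\qquad d=\left\lceil \frac{12e_0}{|C|}\right\rceil\le\frac{13e_0}{|C|}.$$
Start with $V=C$ and the empty hypergraph $G$ on $C$. While $|V|\ge|C|/2$ and $G$ has fewer than $e_0$ edges, do the following.

- If $V$ is not spread, record a violating box and delete its sites from $V$.
- If $V$ is spread, then $e(V)\ge e_0$. Add to $G$ a new edge of $\mathcal H(E)$ inside $V$, and delete from $V$ every site whose degree in $G$ has reached $d$.

Suppose first that $G$ reaches $e_0$ edges. We have $\Delta_1(G)\le d$, $\Delta_2(G)\le4u\le f$ and $\Delta_3(G)=1$. So the container lemma applies with $p=f/|C|$. The *children* of $C$ are the resulting sets $F\cup C(F)$. There are at most $(|\Sigma|+1)^{3f}$ of them, each of size at most $(1-\delta/2)|C|$.

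Otherwise the procedure ends with $|V|<|C|/2$. At most $3e_0/d\le|C|/4$ sites were deleted because of their degree, so the recorded boxes cover at least a quarter of $C$. Each recorded box $B$ removed more than $\omega(B)|C|/2$ new sites, so their total weight is at most $2$. We *set aside* these boxes, and the part of $C$ outside them is the only child of $C$.

**Iteration.** Start with $C=\Sigma$ and iterate until $|C|<2f^2$. The resulting tree has depth $O(\lambda)$ and $\exp(O(\lambda^5u))$ leaves. Each leaf provides a set $C$ with $\mu(C)\le2\lambda^4u$, together with the boxes set aside on the way to it, which have total weight $O(\lambda)$. For every independent set of $\mathcal H(E)$, there is a leaf whose set $C$ and boxes together cover it.

**First moment.** Call $(S,E)$ *bad* if $E$ is tame, $S\subseteq I\times D$ satisfies (3), and the sites occupied by $S$ are independent in $\mathcal H(E)$. Fix $E$ and $m\ge\lambda^7u$.

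If $(S,E)$ is bad and $|S|=m$, then by (3) all but $O(m/\lambda^2)$ lines of $S$ lie in the set $C$ of some leaf. Also $\mu(\Sigma)\le e^\lambda$. Choosing the leaf and the exceptional coordinates, we see that the bad ordered $m$-tuples have measure at most
$$\exp(O(\lambda^5u))\cdot2^m\cdot e^{O(m/\lambda)}\cdot(2\lambda^4u)^m.$$
After division by $m!\ge(m/e)^m$, this is at most $(O(\lambda^{-3}))^m\le e^{-m}$, uniformly in $E$. By the Mecke formula, the probability that $(S,P\setminus S)$ is bad for some $S\subseteq P$ is at most $\sum_{m\ge\lambda^7}e^{-m}$. Thus, with probability at least $1-e^{-\lambda}$, the process $P$ is tame and no such $S$ exists.

**Finding a cell.** On this event, let $S$ satisfy (3). The set $P\setminus S$ is tame, so the sites of $S$ contain an edge of $\mathcal H(P\setminus S)$. By Lemma 3(b), three lines of $S$ form a triangle, in the required location, that avoids the $y$-axis and all lines of $P\setminus S$.

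Among the triangles formed by lines of $S$ and contained in this one, take a minimal one. Any other line of $S$ meeting it would avoid its vertices, and so would cut off a smaller triangle. The minimal triangle is therefore clean. ∎

## 3. Straight lines

### 3.1 Subfamilies that do not crowd

Take $I=\{1,\dots,L\}$, $Y=u$, $D=[0,u)$ and $W=\mathbb R$. A *group* is a set
$$\gamma=\{i\}\times[(k-1)L,kL),\qquad 1\le i\le L,\quad 1\le k\le K.$$
The boxes are the groups, each with weight $1/(\lambda^4L)$.

**Lemma 6.** Condition (2) holds for these boxes.

*Proof.* Let $V$ be as in (2). Delete the sites that are not clear, which loses at most half of $V$. Call the remainder $V$ again, and put $\mu=\mu(V)$. Then
$$\mu\ge\lambda^4u/2,\qquad \mu(V\cap\gamma)\le\kappa:=\frac{2\mu}{\lambda^4L}\quad\text{for every group }\gamma.$$
Since $\lambda$ is large, it suffices to prove $e(V)\ge c|V|^3/(\lambda^5u^2)$.

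**Step 1: two separated blocks of slopes.** Each slope carries measure at most $u$. So the pairs in $V\times V$ with gap at most $1$ have product measure at most $3u\mu\le\mu^2/2$. Hence, for some power of two $\Delta$ with $1\le\Delta\le L$, the pairs with gap in $[2\Delta,4\Delta)$ have measure at least $\mu^2/(2\lambda)$.

Cut $I$ into consecutive blocks of $\Delta$ slopes, the last possibly shorter. Let $m_k$ be the measure of $V$ in block $k$. Then
$$\sum_{2\le|k-l|\le4}m_km_l\ge\frac{\mu^2}{2\lambda},\qquad\sum_{2\le|k-l|\le4}(m_k+m_l)\le12\mu.$$
So some such pair has $\min(m_k,m_l)\ge\mu/(24\lambda)$. Let $V_1,V_2$ be the parts of $V$ in these two blocks, and write $R_t=R_{V_t}$. All gaps between $V_1$ and $V_2$ lie in $[\Delta,5\Delta]$.

Put $X=u/\Delta$ and $\Lambda=\{(x,y):|x|\le X\}$. The function $R_1R_2$ is supported in $\Lambda$. Writing $g(\sigma,\tau)$ for the gap, we have
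$$\Phi_0:=\int R_1R_2=\sum_{\sigma\in V_1,\ \tau\in V_2}\frac{w^2}{g(\sigma,\tau)}\ge\frac{c\mu^2}{\lambda^2\Delta}. \tag{4}$$
The bounds on $\mu$ and $\kappa$ now give
$$X\mu=O(\Phi_0/\lambda),\qquad\mu\kappa\lambda\le\mu\kappa\lambda L/\Delta=O(\Phi_0/\lambda). \tag{5}$$

**Step 2: pairs with small gap.** Pairs of equal sites contribute $2X\mu$ to $\int_\Lambda N_V$. Distinct sites of the same slope have disjoint strips. An interval of intercepts of length $2gX$ meets at most $2gX/L+2$ groups of a given slope. Using (1), (5) and $HX/L=L/\Delta$, we get
$$\int_\Lambda N_V\le2X\mu+\sum_{1\le g<H}\frac{2\mu\kappa}g\Big(\frac{2gX}L+2\Big)\le2X\mu+4\mu\kappa\Big(\frac L\Delta+\lambda\Big)=O(\Phi_0/\lambda). \tag{6}$$

**Step 3: averaging over groups.** Let $\phi_i$ be the indicator function of the intercepts covered by the sites of $V$ with slope $i$. Let $\bar\phi_i$ be obtained by averaging $\phi_i$ over each group, and put $\tilde\phi_i=\phi_i-\bar\phi_i$.

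The function $R_t$ is the sum of $\phi_i(y-ix)$ over the slopes of its block. Split it accordingly as $R_t=\bar R_t+\tilde R_t$. We have
$$\int\tilde\phi_i^{\,2}\le\int\phi_i,\qquad\int|\tilde\phi_i|\le2\int\phi_i.$$
Moreover, $\tilde\phi_i$ has integral zero on each group. Its integral over any interval therefore has absolute value at most $2\kappa$, since only the two end groups contribute. Expanding the square and applying (1) to the off-diagonal terms gives
$$\int_\Lambda\tilde R_t^{\,2}\le2X\mu+2\mu\cdot2\kappa\sum_{1\le g<L}\frac2g=O(\Phi_0/\lambda). \tag{7}$$

**Step 4: most crossings are not blocked.** We have $\bar R_2=\sum_\gamma L^{-1}\mu(V_2\cap\gamma)\mathbf 1_{T_\gamma}$, where $T_\gamma$ is the union of all lines in $\gamma$.

If $\sigma\in V_1$ has gap $g$ from a group $\gamma$ meeting $V_2$, then $T_\sigma\cap T_\gamma$ lies over an $x$-interval of length $2L/g\ge1$. By Lemma 3(c),
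$$\int_UR_1\bar R_2\le\sum_{\sigma\in V_1}\sum_\gamma\frac{\mu(V_2\cap\gamma)}L\cdot O\Big(\frac{wL}{\lambda\, g(\sigma,\gamma)}\Big)=O(\Phi_0/\lambda). \tag{8}$$
The same bound holds for $\int_UR_2\bar R_1$.

At a point where $R_2\ge R_1$, either $R_2\le2\bar R_2$, or $R_1\le R_2\le2\tilde R_2$. Together with the symmetric case, this gives the pointwise inequality
$$R_1R_2\le2R_1\bar R_2+2R_2\bar R_1+4\tilde R_1^{\,2}+4\tilde R_2^{\,2}.$$
Integrating over $U\cap\Lambda$ and using (7) and (8), we obtain $\int_UR_1R_2=O(\Phi_0/\lambda)$.

**Step 5: conclusion.** Let $\Omega=\{z\in\Lambda:R_1(z)>0\}$. Its vertical sections have length at most $u+\Delta X=2u$, so its area is at most $4u^2/\Delta$. By Step 4 and (6),
$$\int_{\Omega\setminus U}R_1R_2\ge\Phi_0/2\ge12\int_\Omega N_V.$$
Lemma 4 and (4) yield
$$e(V)\ge\frac{c\Delta}{w^2}\Big(\frac{\mu^2}{\lambda^2\Delta}\Big)^{3/2}\frac{\Delta^{1/2}}u=\frac{c\mu^3}{\lambda^3uw^2}=\frac{c|V|^3}{\lambda^5u^2}.\qquad∎$$

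A set with at least $\lambda^7KL$ lines, and at most $K$ in each group, satisfies (3). Proposition 5 therefore gives the following.

**Corollary 7.** With probability at least $1-e^{-\lambda}$, every $S\subseteq P$ with $|S|\ge\lambda^7KL$ and at most $K$ lines in each group contains three lines forming a clean triangle of $P$.

### 3.2 The recursion

Call a finite set $Z\subset\mathbb R$ *$A$-good* if one can choose a non-vertical line through each point $(0,b)$, $b\in Z$, so that every subfamily of more than $A$ lines contains three lines forming a clean triangle of the whole family. Goodness is preserved by taking subsets, by translation and by dilation. It is an open condition on the elements of $Z$.

Let $\Pi_v$ be a Poisson process of intensity $1$ on $[0,v)$, and define
$$\rho(v,A)=\frac1v\,\mathbb E\max\{|Z|:Z\subseteq\Pi_v\text{ is $A$-good}\}.$$
We need two simple facts.

- If $v'\le v$, then $\rho(v',A)\ge\rho(v,A)$. To see this, keep each point of $\Pi_v$ independently with probability $v'/v$, and rescale.
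- For integer $v$ we have $\rho(v,v)\ge1-v^{-1/2}$. Indeed, any set of at most $v$ points is $v$-good, and $|\Pi_v|$ has mean and variance $v$.

**Lemma 8.** Let $1\le K\le L$ be integers with $L$ large, and put $\lambda=\lceil10\log L\rceil$. Then
$$\rho(KL^2,\lambda^7KL)\ge\rho(L,K)-1/L.$$

*Proof.* Take $P$ as in Section 3.1, and put $v=KL^2$. The intercepts of $P$, multiplied by $L$, are distributed as $\Pi_v$. The intercepts within one group are distributed as a translate of $\Pi_L$.

In each group, choose a largest subset of $P$ whose intercepts are $K$-good. Let $P'$ be the union of these subsets, so that $\mathbb E|P'|=\rho(L,K)v$. We claim that on the event of Corollary 7, the intercepts of $P'$ are $\lambda^7KL$-good.

For each group $\gamma$, let the lines $y=a_bx+b$ witness the goodness of the intercepts of $P'\cap\gamma$. Choose pairwise distinct numbers $s_\gamma$, each very close to the slope of $\gamma$. Replace the line of $P'\cap\gamma$ with intercept $b$ by
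$$y=(s_\gamma+\varepsilon a_b)x+b.$$
If the $s_\gamma$ are close enough to the original slopes and $\varepsilon>0$ is small, all clean triangles of $P'$ stay clean.

Now fix $\gamma$ and apply the linear map $(x,y)\mapsto(\varepsilon x,\,y-s_\gamma x)$. It fixes the $y$-axis and sends the new lines of $\gamma$ to the witnessing lines $y=a_bx+b$. Every other new line is sent to a line with fixed intercept whose slope tends to infinity in absolute value as $\varepsilon\to0$. The clean triangles of the witnessing family are compact and avoid the $y$-axis, so these other lines miss them for small $\varepsilon$. One value of $\varepsilon$ works for all groups.

Consider a subfamily of more than $\lambda^7KL$ new lines. If it has more than $K$ lines from one group, it contains a clean triangle coming from that group's witness. Otherwise it contains a clean triangle by Corollary 7. This proves the claim.

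By Cauchy–Schwarz, the complement of the event of Corollary 7 contributes at most $(v^2+v)^{1/2}e^{-\lambda/2}\le v/L$ to $\mathbb E|P'|$. The lemma follows. ∎

### 3.3 Proof of Theorem 1

For integers $v\ge100$, let $A(v)$ be the least positive integer $A$ with
$$\rho(v,A)\ge\frac12+\frac1{\log v}.$$
The second fact above gives $A(v)\le v$.

Suppose that $L$ is large and $L^2\le v\le L^3$. Apply Lemma 8 with $K=\max\{A(L),\lceil v/L^2\rceil\}\le L$. Since $v\le KL^2$ and $1/\log L-1/L\ge1/\log v$, we obtain
$$A(v)\le\lceil10\log L\rceil^7\big(L\,A(L)+2v/L\big). \tag{9}$$

We prove by induction that $A(v)\le C_0v^{1-\theta}\log^{12}v$ for an absolute constant $C_0$. Take $L=\lceil v^\theta/\log^5v\rceil$. Since $1/3<\theta<1/2$, we have $L^2\le v\le L^3$ for large $v$. Also
$$\theta(2-\theta)=1-\theta,\qquad5(2-\theta)>8.$$
Hence (9) and the induction hypothesis give
$$A(v)\le C_1\Big(\frac{C_0}{\log v}+1\Big)v^{1-\theta}\log^{12}v,$$
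where $C_1$ is an absolute constant independent of $C_0$.

Choose $v_0$ so large that these estimates apply and $\log v\ge2C_1$ for all $v\ge v_0$. Then choose $C_0\ge2C_1$ large enough to cover $100\le v<v_0$. This completes the induction.

Since $\rho(2n,A(2n))\ge1/2$, there is an $A(2n)$-good set of $n$ points. A small generic perturbation of its witnessing lines gives a simple arrangement with $\alpha_\triangle\le A(2n)=O(n^{1-\theta}\log^{12}n)$. ∎

## 4. Pseudolines

With pseudolines, every dyadic block of slopes can be given its own region of the plane, free of the other curves. We can then work at whichever scale a given subfamily is densest.

Let $M=2^J$ be large, and put
$$\lambda=\lceil10\log M\rceil,\qquad\eta=\sqrt{(\log\lambda)/\lambda},\qquad K=\lceil\lambda^{7/\eta}\rceil.$$
Both $K$ and $M^\eta$ are at most $\exp(O(\sqrt{\log M\log\log M}))$, and $2\le K\le M$.

Let $P_0$ be a Poisson process of intensity $1$ on $\{1,\dots,M\}\times[0,M)$. For $0\le j\le J$, a *square of side $L=2^j$* is a set
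$$Q=I\times D=\{(k-1)L+1,\dots,kL\}\times[(l-1)L,lL),\qquad1\le k,l\le M/L.$$

For each square with $L\ge K$, use the setup of Section 2 with this $I$ and $D$, and with
$$Y=M,\qquad P=P_0\cap(I\times[0,M)),\qquad W=[-4j+1,-4j+2].$$
Note that $|x|\le\lambda$ on $W$. The boxes are the squares contained in $Q$. A square of side $s$ has weight $\lambda^3(s/L)^{1+\eta}$.

**Lemma 9.** Condition (2) holds for these boxes.

*Proof.* As before, delete the sites that are not clear, and let $\mu\ge\lambda^4u/2$ be the measure of the remaining set $V$. Each square of side $s$ carries measure at most $2\lambda^3(s/L)^{1+\eta}\mu$.

Let $\Omega=\{z\in W\times\mathbb R:R_V(z)>0\}$. Its area is at most $2\lambda L$. By Lemma 3(c), $\int_{\Omega\setminus U}R_V\ge\mu/2$. So Cauchy–Schwarz gives
$$\Phi:=\int_{\Omega\setminus U}R_V^2\ge\frac{\mu^2}{8\lambda L}.$$

We next bound $\int_\Omega N_V$. Pairs of equal sites contribute $\mu\le2\mu^2/(\lambda^4L)$. Now consider gaps in $(s/2,s]$, where $s$ is a power of two with $1\le s<2H\le L$. Two lines with such a gap cross over $W$ only if their intercepts differ by at most $s\lambda$. The possible partners of a given line therefore lie in $O(\lambda)$ squares of side $s$. By (1), these gaps contribute at most
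$$\frac{2\mu}s\cdot O(\lambda)\cdot\lambda^3(s/L)^{1+\eta}\mu=O\Big(\frac{\lambda^4K^{-\eta}\mu^2}L\Big)=O\Big(\frac{\mu^2}{\lambda^3L}\Big).$$
There are at most $\lambda$ values of $s$, so $\int_\Omega N_V=O(\Phi/\lambda)$.

Apply Lemma 4 with $V_1=V_2=V$ and $\Delta=H$. It gives
$$e(V)\ge\frac{cH\mu^3}{w^2\lambda^2L^2}=\frac{c|V|^3}{\lambda^4u^2}.$$
This implies (2) for the original set. ∎

### Proof of Theorem 2

There are at most $2M^2$ squares, and $e^{-\lambda}\le M^{-10}$. By Proposition 5 and Chebyshev's inequality, we can fix a tame $P_0$ with $|P_0|\ge M^2/2$ for which the conclusion of Proposition 5 holds in every square of side at least $K$.

**The curves.** Let $r_k(x)$ equal $0$ for $x\le-4k-1$, equal $1$ for $x\ge-4k$, and be linear in between. To $(i,b)\in P_0$ assign the graph of
$$\psi_{i,b}(x)=ix+b+10\lambda M\sum_{k=0}^J\lceil i/2^k\rceil\,r_k(x).$$
If $i>i'$, then $\psi_{i,b}-\psi_{i',b'}$ is piecewise linear with all slopes at least $1$. If $i=i'$, the difference is a nonzero constant.

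On the window $-4j\le x\le-4j+3$, we have $r_k=1$ for $k\ge j$ and $r_k=0$ for $k<j$. So in this window the curves of one dyadic block of $2^j$ slopes form a vertical translate of the corresponding straight lines. The translations of different blocks differ by at least $10\lambda M$, while $|ix+b|\le2\lambda M$. Different blocks are therefore disjoint in this window.

It follows that every clean triangle supplied by Proposition 5 for a square of side $2^j$ becomes a triangle that no other curve meets.

Add a small generic affine function to each $\psi_{i,b}$. Then any two curves cross exactly once, no three are concurrent, and all these triangles remain cells. We obtain a simple pseudoline arrangement $\mathcal A$.

**Large subfamilies contain a cell.** Let $S\subseteq P_0$ satisfy $|S|\ge\lambda^7KM^{1+\eta}$. Among all squares, choose a square $Q$, of side $L$, that maximizes $|S\cap Q|/L^{1+\eta}$. Comparison with the square of side $M$ gives
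$$|S\cap Q|\ge\lambda^7KL.$$
Tameness gives $|S\cap Q|\le\lambda L^2$, so $L\ge K$. By maximality, every square $B\subseteq Q$ of side $s$ satisfies
$$|S\cap B|\le(s/L)^{1+\eta}|S\cap Q|=\lambda^{-3}\omega(B)|S\cap Q|.$$
Thus $S\cap Q$ satisfies (3), and three of its curves bound a triangular cell of $\mathcal A$. Therefore
$$\alpha_\triangle(\mathcal A)\le\lambda^7KM^{1+\eta}\le M\exp\!\big(O(\sqrt{\log M\log\log M})\big).$$
Given $n$, take the least power of two $M$ with $M^2\ge2n$, and delete curves until $n$ remain. ∎
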